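\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Dual}{\textsc{Dual}}

\title{Minimal connectors are no harder to enumerate\\ than minimal dominating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a set of terminals in a graph $G$. A set $S$ of non-terminals is a {\em connector} if all of $T$ lies in one component of $G[T\cup S]$. A connector is {\em minimal} if none of its proper subsets is a connector.
We prove that enumerating minimal connectors is polynomially equivalent to hypergraph dualization, and hence to enumerating minimal dominating sets. The same holds for minimal connected vertex covers, and for minimal connected dominating sets in graphs of bounded clique number.
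Consequently, all three families can be listed in time $N^{\Oh(\sqrt{\log N/\log\log N})}$, where $N$ is the number of vertices plus the number of solutions. The power $1/2$ of $\log N$ in the exponent cannot be lowered unless $3$-SAT on $\nu$ variables is solvable in time $2^{\Oh(\nu^{1-\delta})}$ for some $\delta>0$.
\end{abstract}

\section{Introduction}

An enumeration algorithm can be measured against the size of its input or against the number of solutions it has to list. Under both measures, the best understood problems ask for minimal vertex sets satisfying a list of {\em local} requirements, each saying that some given set must be hit. Domination is the standard example. Listing minimal dominating sets is polynomially equivalent to listing the minimal transversals of a hypergraph~\cite{KLMN}, whose decision version is called \Dual. Fredman and Khachiyan~\cite{FK} solved \Dual{} in quasi-polynomial time. Its complexity was recently determined almost exactly, by an algorithm of Elbassioni, Gajjala and Ray~\cite{EGR} and a reduction of Kobayashi, Kurita and Wasa~\cite{KKW}.

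Much less is known once a {\em global} requirement such as connectivity is added. Lokshtanov, Pilipczuk and Saurabh~\cite{LPS} showed that an $n$-vertex graph has $\Oh(2^{(1-\epsilon)n})$ minimal connected dominating sets for a tiny $\epsilon>0$, and that they can be listed in about this time. Their stated aim was to find tools for such requirements. Abu-Khzam et al.~\cite{AFGLM} later improved the bound to $\Oh(1.9896^n)$. These bounds do not tell whether connectivity really makes enumeration harder, or only defeats the usual methods.

The problem that isolates this question is that of listing minimal connectors, also known as minimal induced Steiner subgraphs. Telle and Villanger~\cite{TV} studied it from the input-sensitive side. Conte et al.~\cite{Conte} showed that it is at least as hard as dualization, and gave polynomial delay for three terminals. Polynomial delay is also known on claw-free graphs~\cite{KKWSteiner}. When the non-terminals are pairwise non-adjacent, the problem can be solved in output-quasi-polynomial time, by the polymatroid inequality of Boros et al.~\cite{BEGK} or by the algorithm of Kobayashi et al.~\cite{KKMMO}. The latter lists minimal connected vertex covers in time $N^{\Oh(\log n)}$. We know of no earlier polynomial reduction to \Dual, even in this special case.

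Connectors are the transversals of the vertex sets that separate the terminals, but this does not give a reduction. Two terminals joined by $k$ disjoint paths, each with two inner vertices, have $k$ minimal connectors and $2^k$ minimal separators. The same obstacle arises for connected domination. There a reduction is known for classes with polynomially many minimal $a$--$b$ separators~\cite{KLMN}. As Castelo, Defrain and Gomes~\cite{CDG} recount, it was conjectured at the 2015 Lorentz workshop on enumeration that no reduction exists in general. They also leave the complexity on bipartite graphs open.

\subparagraph*{Our results.} We show that connecting terminals costs only a polynomial overhead over dualization.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm with an oracle for \Dual{} that, given a graph $G$, a nonempty set of terminals $T$, and a family $\cL$ of connectors, finds a connector containing no member of $\cL$ or correctly reports that none exists.
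\end{theorem}

\begin{theorem}\label{thm:cds}
There is a deterministic algorithm with an oracle for \Dual{} that, given an $n$-vertex graph $G$ and a family $\cL$ of its connected dominating sets, finds a connected dominating set containing no member of $\cL$ or correctly reports that none exists. It runs in time $(n+|\cL|)^{\Oh(\omega)}$, where $\omega$ is the clique number of $G$, and its queries have size $(n+|\cL|)^{\Oh(1)}$.
\end{theorem}

Together with the known results on \Dual, these theorems classify three problems.

\begin{corollary}\label{cor:main}
Consider the problem of listing the minimal connectors of a graph, or its minimal connected vertex covers, or the minimal connected dominating sets of a $K_t$-free graph for a fixed $t\geq 3$. Let $N$ be the number of vertices plus the number of solutions. For each of these problems:
\begin{enumerate}
\item it is solvable in time $N^{\Oh(1)}$ if and only if \Dual{} is in $\mathsf{P}$;
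\item it is solvable in time $N^{\Oh(\sqrt{\log N/\log\log N})}$, and the first $k$ solutions can be produced within this bound with $n+k$ in place of $N$;
\item if it is solvable in time $N^{\Oh((\log N)^{1/2-\epsilon})}$ for some $0<\epsilon<1/2$, then $3$-SAT on $\nu$ variables is solvable in time $2^{\Oh(\nu^{1-\epsilon/2})}$.
\end{enumerate}
\end{corollary}

The hardness statements follow from earlier work~\cite{Conte,KKMMO,CDG,KKW}; the new part is the reduction to \Dual. For connected domination our result is not complete. The exponent in Theorem~\ref{thm:cds} depends on $\omega$, so the conjecture above remains open for graphs with large cliques. We also do not improve the bound on the number of minimal connected dominating sets.

The proof of Theorem~\ref{thm:main} starts from a classical idea, going back to Lawler, Lenstra and Rinnooy Kan~\cite{LLR}: delete one vertex from a known solution and complete the rest in a different way. The completion problem is as hard as the original one, so this step has to be repeated. Each repetition multiplies the running time by the number of known solutions, which is why such recursions are quasi-polynomial.

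We avoid the repetition by an extremal argument. Call a partial solution {\em torn} if its growth towards a new solution is blocked at two unrelated places. We show that every torn partial solution can be traded for one that has no more components and is assembled from just {\em two} known solutions. Applying this to a torn partial solution with the fewest components, and then merging two components, we reach a state that can never become torn again.

From that state on, only one side of any separator can be blocked, and all the other sides may be added to the solution. This gives a divide-and-conquer procedure of polynomial size. At its leaves, the remaining requirement is an explicit hitting set condition, which we pass to the oracle.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and we identify a component with its vertex set. For a vertex set $A$, we write $N(A)$ for the set of vertices outside $A$ that have a neighbor in $A$, and $N[A]=A\cup N(A)$. A vertex is {\em adjacent} to $A$ if it belongs to $N(A)$. We abbreviate $A\cup\{v\}$ to $A+v$ and $A\setminus\{v\}$ to $A-v$. A dominating set or a vertex cover is {\em connected} if it induces a connected subgraph. Every superset of a connector is a connector, and likewise for connected dominating sets. Hence any solution can be shrunk to a minimal one greedily, in polynomial time.

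A {\em transversal} of a hypergraph is a vertex set meeting all its edges. In the problem \Dual{} we are given hypergraphs $\cH$ and $\cM$, and ask whether $\cM$ is the family of minimal transversals of $\cH$. The following two results are used only for Corollary~\ref{cor:main}.

\begin{theorem}[\cite{EGR}]\label{thm:egr}
Instances of \Dual{} of size $M$ can be decided deterministically in time $M^{\Oh(\sqrt{\log M/\log\log M})}$.
\end{theorem}

\begin{theorem}[\cite{KKW}, see also {\cite[Section 1.3]{EGR}}]\label{thm:kkw}
Given a $3$-CNF formula with $\nu$ variables, one can construct in time $2^{\Oh(\nu^{2/3}(\log \nu)^{1/3})}$ an instance of \Dual{} that is a no-instance if and only if the formula is satisfiable.
\end{theorem}

We call the oracle through the following standard lemma; see Bioch and Ibaraki~\cite{BI}.

\begin{lemma}\label{lem:gap}
Given a hypergraph $\cH$ and a family $\cM$ of its transversals, one can find a transversal containing no member of $\cM$, or conclude that none exists, in polynomial time with an oracle for \Dual.
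\end{lemma}
\begin{proof}
Such a transversal exists if and only if the inclusion-minimal members of $\cM$ are not exactly the minimal transversals of $\cH$. This takes one query. To find one, fix the vertices one by one, querying the oracle to keep the answer positive. To include a vertex $x$, discard the edges containing $x$ and delete $x$ from the members of $\cM$. To exclude $x$, delete it from the edges and discard the members containing it. In both cases $\cM$ remains a family of transversals.
\end{proof}

\section{Merging clusters and the main dichotomy}\label{sec:main}

Throughout Sections~\ref{sec:main}--\ref{sec:calm} we fix an input $(G,T,\cL)$ of Theorem~\ref{thm:main}, and put $U=V(G)\setminus T$ and $n=|V(G)|$. ``Polynomial'' means polynomial in $n+|\cL|$.

For $I\subseteq U$, a {\em cluster} of $I$ is a component of $G[T\cup I]$ that contains a terminal. Let $c(I)$ be the number of clusters. Thus $I$ is a connector exactly when $c(I)=1$, and $c(J)\leq c(I)$ whenever $J\supseteq I$. Every cluster $B$ of $I$ satisfies $N(B)\subseteq U\setminus I$.

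A connector is {\em fresh} if it contains no member of $\cL$. A set $I\subseteq U$ is {\em viable} if it is contained in a fresh connector. In particular, a viable set with one cluster is a fresh connector. A vertex $v\in U$ is {\em dead} for a viable set $I$ if $I+v$ is not viable. The algorithm never tests viability. It computes lists of polynomial length, and we prove that they contain viable sets.

We adopt the following convention. Every subset of $U$ that the algorithm produces is tested for being a fresh connector, and the whole algorithm halts at the first success. Statements about what a procedure returns refer to runs in which this has not happened. If no test ever succeeds, the algorithm reports that there is no fresh connector. For correctness we may therefore assume that a fresh connector exists, that is, that $\emptyset$ is viable.

We may also assume that all members of $\cL$ are minimal connectors. Indeed, shrink each $X\in\cL$ to a minimal connector $X^\circ$. If $X^\circ$ is not fresh, then it contains a member of $\cL$ and hence equals it. So replacing each $X$ by $X^\circ$ does not change which connectors are fresh. Note that $G[T\cup X]$ is connected for every minimal connector $X$.

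Our first tool reduces the number of clusters by at least one, at a polynomial cost. Its proof grows paths one vertex at a time, as is done when listing induced paths~\cite{US}.

\begin{lemma}\label{lem:merge}
Given $I\subseteq U$ with $c(I)\geq 2$, one can compute in polynomial time a list of supersets of $I$ such that, if $I$ is viable, then the list contains a viable set $J$ with $c(J)<c(I)$.
\end{lemma}
\begin{proof}
For a cluster $B$ of $I$ and vertices $p_1,\ldots,p_j\in U$, where $j\geq1$, put
\[
B_i=B\cup\{p_1,\ldots,p_{i-1}\}\qquad\text{and}\qquad D=\bigcup_{i=1}^j \bigl(N(B_i)-p_i\bigr).
\]
Call $(B;p_1,\ldots,p_j)$ a {\em tail} if $p_i\in N(B_i)$ for all $i$, $D\subseteq U$, and $U\setminus D$ is a connector. This can be tested in polynomial time. Prefixes of tails are tails, so we can generate all tails by repeatedly trying to append a vertex.

For each generated tail we compute a minimal connector $X\subseteq U\setminus D$. Unless the algorithm halts, we have $X\in\cL$. Each $B_i$ contains some terminals but not all, so $T\cup X$ meets $N(B_i)$. Hence $X\cap N(B_i)=\{p_i\}$ for all $i$. By looking at the first position where they differ, we see that distinct tails with the same $B$ and $j$ give distinct sets $X$. Thus there are at most $n^2|\cL|$ tails.

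We output all sets $I\cup P\cup P'\cup W$, where each of $P$ and $P'$ is empty or is the set $\{p_1,\ldots,p_j\}$ of a tail, and $W\subseteq U$ has at most one element. It remains to show that this list is good.

Let $S\supseteq I$ be a fresh connector, and let $I_0$ be the part of $I$ that lies in clusters. Take an inclusion-minimal $Y\subseteq S\setminus I_0$ such that $I_0\cup Y$ is a connector. Obtain $H$ from $G[T\cup I_0\cup Y]$ by contracting every cluster of $I$ to a {\em cluster node}, and fix one cluster node $\rho$. By the minimality of $Y$, the graph $H$ is connected and every $y\in Y$ separates some cluster node from $\rho$.

For $y\in Y$, let $H_y$ consist of $y$ and of all vertices outside the component of $\rho$ in $H-y$. Then $H_y$ is connected and contains a cluster node, and $y$ is its only vertex with neighbors outside $H_y$. Call $y$ {\em thin} if $H_y$ contains exactly one cluster node.

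Suppose $y$ is thin, with cluster node $B$, and let $B,p_1,\ldots,p_j=y$ be a shortest path inside $H_y$. All other vertices of $H_y$ could be removed from $Y$, so there are none. Therefore, in $G$, the only neighbor of $B_i$ in $T\cup I_0\cup Y$ is $p_i$. It follows that $(B;p_1,\ldots,p_j)$ is a tail.

If all vertices of $Y$ are thin, put $H'=H$ and $W=\emptyset$. Otherwise choose a non-thin $w\in Y$ with $|H_w|$ minimum, and put $H'=H[H_w]$ and $W=\{w\}$. In the latter case every other $y\in Y\cap H_w$ is thin. Indeed, $(V(H)\setminus H_w)+w$ is connected, contains $\rho$ and avoids $y$, so $H_y\subseteq H_w-w$.

In both cases $H'$ is connected and has at least two cluster nodes, and each vertex of $H'-W$ is a cluster node or is thin. Label each cluster node by itself, and each thin $y$ by the cluster node in $H_y$. On a path in $H'$ between two cluster nodes we find vertices $x,x'\notin W$ with different labels that are either adjacent or both adjacent to $w$. Let $P$ and $P'$ come from their tails, taking the empty set for a cluster node. Then $J=I\cup P\cup P'\cup W$ is on the list, is contained in $S$, and joins two clusters of $I$.
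\end{proof}

Lemma~\ref{lem:merge} can be nested only a constant number of times in polynomial time, while there may be linearly many clusters. The following distinction lets us remove them in bulk. A viable set $J$ is {\em torn} if there are two distinct vertices, both dead for $J$, such that no cluster of $J$ is adjacent to both. A viable set $I$ is {\em calm} if no viable $J\supseteq I$ is torn. Note that viable supersets of calm sets are calm.

In Section~\ref{sec:torn} we show how to get past all torn sets.

\begin{lemma}\label{lem:findCalm}
One can compute in polynomial time a list of subsets of $U$ that contains a calm set.
\end{lemma}

In Section~\ref{sec:calm} we show how to use a calm set.

\begin{lemma}\label{lem:useCalm}
There is a polynomial-time procedure with an oracle for \Dual{} that, given $I\subseteq U$, finds a fresh connector whenever $I$ is calm.
\end{lemma}

Running the procedure of Lemma~\ref{lem:useCalm} on every set listed by Lemma~\ref{lem:findCalm} proves Theorem~\ref{thm:main}.

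\section{Torn sets}\label{sec:torn}

There may be exponentially many torn sets. The next lemma, which is the heart of the proof, replaces each of them by a set from a family of polynomial size.

\begin{lemma}\label{lem:two}
If $J$ is torn, then there are $X,X'\in\cL$ and vertices $v\in X$, $v'\in X'$ such that $I=(X-v)\cup(X'-v')$ is viable and $c(I)\leq c(J)$.
\end{lemma}
\begin{proof}
Let $v$ and $v'$ witness that $J$ is torn, and let $S\supseteq J$ be a fresh connector. As $v$ and $v'$ are dead, neither belongs to $S$.

Choose an inclusion-minimal $Q\subseteq S\setminus J$ such that $J\cup Q+v$ is a connector. Since $v$ is dead for $J$, this connector is not fresh, so it contains some $X\in\cL$. Since $S$ is fresh, we have $v\in X$. Also $X-v\subseteq S$. Define $X'$ from $v'$ in the same way. Then $I\subseteq S$, so $I$ is viable.

\begin{claim}\label{cl:whole}
Let $t$ be a terminal whose cluster of $J$ is not adjacent to $v$, and let $C$ be the component of $t$ in $G[T\cup X]-v$. Then $C$ contains all the terminals of some cluster of $J$.
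\end{claim}
\begin{proof}
The graph $G[T\cup X]$ is connected, so it has a path from $t$ to $v$. The cluster of $t$ is not adjacent to $v$, so this path does not lie within $T\cup J+v$. Hence it contains a vertex $q\in Q$, and $q\in C$.

By the minimality of $Q$, the terminals are not in one component of $G^\star=G[T\cup J\cup Q+v]-q$. So some cluster $B$ of $J$ lies in a component of $G^\star$ that does not contain $v$. Take any terminal of $B$ and a path from it to $v$ in $G[T\cup X]$. This path is not contained in $G^\star$, so it visits $q$ before it reaches $v$. Thus the terminal belongs to $C$.
\end{proof}

The same claim holds for $v'$ and $X'$. Now consider any cluster $R$ of $I$ and a terminal $t\in R$. The cluster of $J$ containing $t$ is non-adjacent to at least one of $v$ and $v'$, say to $v$. The component $C$ in Claim~\ref{cl:whole} is contained in $R$, because $X-v\subseteq I$. Hence $R$ contains all the terminals of some cluster of $J$. Distinct clusters of $I$ are disjoint, so they give distinct clusters of $J$. Therefore $c(I)\leq c(J)$.
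\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:findCalm}]
The list consists of $\emptyset$ and of the outputs of Lemma~\ref{lem:merge} on all sets $(X-v)\cup(X'-v')$ that have at least two clusters, where $v\in X\in\cL$ and $v'\in X'\in\cL$.

If no set is torn, then $\emptyset$ is calm. Otherwise let $J$ be a torn set with $c(J)$ minimum, and let $I$ be given by Lemma~\ref{lem:two}. If $c(I)=1$, then $I$ is a fresh connector and the algorithm halts. If not, the list contains a viable $I'$ with $c(I')<c(I)\leq c(J)$. Every superset of $I'$ has fewer than $c(J)$ clusters, so it is not torn. Thus $I'$ is calm.
\end{proof}

\section{Calm sets}\label{sec:calm}

In this section we prove Lemma~\ref{lem:useCalm}. Let $\cA$ be a nonempty family of clusters of $I$, and let $A$ be their union. We say that $\cA$ {\em anchors} $I$ if every component of $G-N[A]$ contains at most one cluster of $I$. For instance, the family of all clusters anchors $I$. Our plan is to enlarge a calm set until two clusters anchor it. We first show that this suffices; it is the only place where the oracle is used.

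\begin{lemma}\label{lem:finish}
There is a polynomial-time procedure with an oracle for \Dual{} that, given $I\subseteq U$ and a family $\cA$ of at most two clusters anchoring $I$, finds a fresh connector whenever $I$ is viable.
\end{lemma}
\begin{proof}
Let $A=\bigcup\cA$ and $F=N(A)\subseteq U\setminus I$. Let $S$ be an inclusion-maximal fresh connector containing $I$. We distinguish two cases, and the procedure tries both.

\medskip\noindent{\em Case 1: some $v\in U\setminus F$ is not in $S$.}
By maximality, $S+v$ contains some $X\in\cL$, and $v\in X$. The set $J=I\cup(X-v)$ is contained in $S$, so it is viable. We claim that $c(J)\leq 3$.

Assume $c(J)\geq2$. Since $J+v$ is a connector, every cluster of $J$ is adjacent to $v$. A cluster of $J$ that contains no member of $\cA$ is disjoint from $N[A]$. As $v\notin N[A]$, such a cluster lies in the component of $v$ in $G-N[A]$. That component contains at most one cluster of $I$, and hence at most one cluster of $J$. This proves the claim.

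It is therefore enough to try all $v\in X\in\cL$, apply Lemma~\ref{lem:merge} to $I\cup(X-v)$, and apply it once more to each listed set that is not a connector. One of the sets produced is viable and has one cluster.

\medskip\noindent{\em Case 2: $U\setminus F\subseteq S$.}
We first find a set $W\subseteq S\cap F$ with $|W|\leq 2$ such that $A$ lies in one cluster of $J=(U\setminus F)\cup W$. If $|\cA|=1$, take $W=\emptyset$. If $\cA=\{A_1,A_2\}$, take a path from $A_1$ to $A_2$ in $G[T\cup S]$. Let $x'$ be its first vertex in $N(A_2)$, and let $x$ be its last vertex in $N(A_1)$ that does not come after $x'$. The vertices strictly between $x$ and $x'$ are outside $F$, so $W=\{x,x'\}$ works. The procedure tries all $W\subseteq F$ of size at most two that put $A$ in one cluster.

Let $R$ be the cluster of $J$ containing $A$. Every vertex of $U\setminus J$ is adjacent to $R$. Hence, for $Z\subseteq U\setminus J$, the set $J\cup Z$ is a connector if and only if $Z$ is a transversal of
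\[
\cH=\{N(B)\colon B\text{ is a cluster of }J\text{ and }B\neq R\}.
\]
In particular, $\cM=\{X\setminus J\colon X\in\cL\}$ is a family of transversals of $\cH$. The connector $J\cup Z$ is fresh exactly when $Z$ contains no member of $\cM$. For the right choice of $W$, the set $Z=S\setminus J$ has both properties. So Lemma~\ref{lem:gap} yields a fresh connector.
\end{proof}

Calmness enters only through the next lemma. For $K\subseteq U\setminus I$ and a component $C$ of $G-K$, put
\[
I_C=I\cup\bigl(U\setminus(K\cup C)\bigr).
\]
In words, we add to $I$ all non-terminals of all the other components.

\begin{lemma}\label{lem:oneSide}
If $I$ is calm and $K\subseteq U\setminus I$, then $I_C$ is calm for some component $C$ of $G-K$.
\end{lemma}
\begin{proof}
Let $J$ be an inclusion-maximal viable set with $I\subseteq J\subseteq U\setminus K$. All vertices of $U\setminus(K\cup J)$ are dead for $J$. Every cluster of $J$ lies in a component of $G-K$, so it cannot be adjacent to vertices of two different components. Since $J$ is not torn, the set $U\setminus(K\cup J)$ lies within a single component $C$. Then $I\subseteq I_C\subseteq J$, so $I_C$ is viable and hence calm.
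\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:useCalm}]
We describe a recursive procedure on pairs $(I,\cA)$ in which $\cA$ anchors $I$. It starts with the given set and the family of all its clusters. If $|\cA|\leq 2$, we apply Lemma~\ref{lem:finish}. Assume from now on that $|\cA|\geq3$.

For $K\subseteq U\setminus I$, call a component of $G-K$ {\em rich} if it contains at least two clusters of $I$. Call $K$ a {\em splitter} if $G-K$ has at least two rich components. We look for a splitter among polynomially many candidates. Apply Lemma~\ref{lem:merge} to $I$. For every listed set $J$, and every cluster $R$ of $J$ that contains at least two clusters of $I$, test whether $N(R)$ is a splitter.

\medskip\noindent{\em No splitter is found.}
For each tested pair $(J,R)$, the set $R$ is a rich component of $G-N(R)$, so it is the only one. Every other component contains at most one cluster of $I$, and hence at most one cluster of $J$. Thus $\{R\}$ anchors $J$. We apply Lemma~\ref{lem:finish} to all these pairs $(J,\{R\})$. If $I$ is viable, then by Lemma~\ref{lem:merge} so is one of these sets $J$, and we succeed.

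\medskip\noindent{\em A splitter $K$ is found.}
Remove vertices from $K$ one at a time, as long as it remains a splitter. Afterwards every $x\in K$ is adjacent to every rich component of $G-K$. Indeed, a rich component not adjacent to $x$ would remain a component of $G-(K-x)$, so $K-x$ would still be a splitter.

For each component $C$ of $G-K$, choose a rich component $R_C\neq C$ and recurse on $(I_C,\cA_C)$, where
\[
\cA_C=\{B\in\cA\colon B\subseteq C\}\cup\{R_C\}.
\]
The clusters of $I_C$ are the clusters of $I$ inside $C$, together with the other components of $G-K$ that contain terminals. In particular, $R_C$ is a cluster of $I_C$, and $c(I_C)<c(I)$.

Let us check that $\cA_C$ anchors $I_C$. Since $K\subseteq N(R_C)$, each component $C'$ of $G-N[\bigcup\cA_C]$ lies within a component of $G-K$. If that component is not $C$, it contains at most one cluster of $I_C$. If it is $C$, then $C'$ avoids $N[\bigcup\cA]$, because members of $\cA$ outside $C$ have no neighbors in $C$. So $C'$ contains at most one cluster of $I$, and hence at most one cluster of $I_C$.

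If $I$ is calm, then by Lemma~\ref{lem:oneSide} one of the sets $I_C$ is calm. By induction on $c(I)$, the procedure finds a fresh connector.

\medskip\noindent{\em Running time.}
The depth of the recursion is less than $n$, as $c(I)$ decreases. Call a node $(I,\cA)$ {\em large} if $|\cA|\geq3$, and give it weight $|\cA|-2\geq 1$. We claim that the weights of the large children of a node sum to at most the weight of that node.

Let $a_C$ be the number of members of $\cA$ inside $C$. The child of $C$ is large if and only if $a_C\geq 2$, and then its weight is $a_C-1$. If there are at least two large children, their weights sum to at most $|\cA|-2$, as required. Suppose there is exactly one, corresponding to $C$. A component of $G-K$ that contains no member of $\cA$ avoids $N[\bigcup\cA]$, so it is not rich. Hence $R_C$ contains a member of $\cA$, and $a_C-1\leq|\cA|-2$. This proves the claim.

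Therefore each level has at most $n$ large nodes. Only large nodes have children, at most $n$ each. So the recursion has $\Oh(n^3)$ nodes, and each takes polynomial time.
\end{proof}

\section{Connected dominating sets and vertex covers}\label{sec:cons}

Once a dominating subset of a solution is known, what remains is a connector problem. We find such a subset by descending into neighborhoods, each step lowering the clique number. A similar descent was used by Bonamy et al.~\cite{BDHPR} for minimal dominating sets in $K_t$-free graphs.

\begin{proof}[Proof of Theorem~\ref{thm:cds}]
For $D\subseteq V(G)$, let $P(D)=V(G)\setminus N[D]$. We build a search tree with root $D=\emptyset$. The children of a node $D$ are the sets
\[
D'=D\cup(X-v)+s,\qquad\text{where } v\in P(D),\quad v\in X\in\cL,\quad s\text{ is a neighbor of }v.
\]
Since $X$ is dominating and $s$ dominates $v$, we have $P(D')\subseteq P(D)\cap N(\{v\})$. Hence the vertices $v$ chosen along a branch form a clique. The tree thus has depth at most $\omega$ and size $(n+|\cL|)^{\Oh(\omega)}$.

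For each node $D$, the set $T=D\cup P(D)$ is dominating. So, for $Z\subseteq V(G)\setminus T$, the set $T\cup Z$ is a connected dominating set if and only if $Z$ is a connector for the terminals $T$. In particular, $\{X\setminus T\colon X\in\cL\}$ is a family of connectors. We apply Theorem~\ref{thm:main} to it. If this returns a connector $Z$, then $T\cup Z$ contains no member of $\cL$, and we output it.

Suppose that some connected dominating set contains no member of $\cL$, and let $S$ be an inclusion-maximal one. Take a deepest node $D$ with $D\subseteq S$. If some $v\in P(D)$ were outside $S$, then $S+v$ would contain some $X\in\cL$ with $v\in X$, and $v$ would have a neighbor $s\in S$. This would give a child of $D$ contained in $S$. Hence $T=D\cup P(D)\subseteq S$. The connector $S\setminus T$ shows that the call at this node succeeds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
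Connected vertex covers are a special case of connectors. We may assume that $G$ has at least two edges and no isolated vertices. Subdivide every edge once, and make the new vertices the terminals. A set $Z\subseteq V(G)$ is then a connector exactly when it covers every edge and $G[Z]$ is connected.

To list all minimal solutions, start with $\cL=\emptyset$ and repeat the following step. Find a solution containing no member of $\cL$ using Theorem~\ref{thm:main} or~\ref{thm:cds}, shrink it to a minimal one, output it, and add it to $\cL$. Every output is new, and the search fails only when $\cL$ is complete. The $k$-th step takes time $(n+k)^{\Oh(1)}$, apart from oracle calls. This proves the ``if'' part of the first statement, and with Theorem~\ref{thm:egr} it proves the second statement.

For the remaining statements we recall the known reduction~\cite{KKMMO}. Let $\cH$ be a hypergraph with at least one edge and no empty edge. Take its incidence graph, and add a vertex $r$ adjacent to all vertices of $\cH$. Let $T$ consist of $r$ and the edges of $\cH$, and attach a pendant vertex to each member of $T$. The resulting graph is bipartite.

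The set $T$ is both a dominating set and a vertex cover. It consists of cutvertices, so it is contained in every connected dominating set and every connected vertex cover. A set $Z$ of non-terminals is a connector if and only if it contains a transversal of $\cH$. Thus the minimal solutions of all three problems correspond bijectively to the minimal transversals of $\cH$.

Now suppose one of the problems is solvable in time $\tau(N)$, where $\tau$ is a bound as in the first or third statement. Given an instance $(\cH,\cM)$ of \Dual, build this graph and run the algorithm for $\tau(n+|\cM|)$ steps. If it stops, compare its output with $\cM$. Otherwise $\cH$ has more than $|\cM|$ minimal transversals, and the answer is no. This completes the first statement. For the third, apply this test to the instance from Theorem~\ref{thm:kkw}. The logarithm of the total running time is
\[
\Oh\Bigl(\bigl(\nu^{2/3}(\log\nu)^{1/3}\bigr)^{3/2-\epsilon}\Bigr)=\Oh\bigl(\nu^{1-\epsilon/2}\bigr).\qedhere
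\]
\end{proof}

\end{document}
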